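\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\quad}{\hfill$\Box$\bigskip}

\begin{document}

\title{Spectral radius and maximum degree: a linear proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected irregular graph with $n$ vertices, diameter $D$,
maximum degree $\Delta$, and spectral radius $\mu$. We give a short proof of
Nikiforov's bound $\Delta-\mu>1/((D+2)n)$, in the stronger form
\[
\Delta-\mu>\frac{1}{nD-\binom{D}{2}+1}\geq\frac{1}{nD}.
\]
The proof only adds eigenvalue equations. It uses neither quadratic forms nor
the Cauchy--Schwarz inequality, and it yields Cioab\u{a}'s bound $1/(nD)$
without case analysis.
\end{abstract}

\section{Introduction}

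A graph $G$ of order $n$ has vertex set $[n]=\{1,\ldots,n\}$. We denote its
degrees by $d(i)$, its maximum degree by $\Delta$, its diameter by $D$, and the
largest and smallest eigenvalues of its adjacency matrix $A$ by $\mu$ and
$\mu_n$.

If $G$ is connected and irregular, then $\mu<\Delta$. Stevanovi\'{c}
\cite{Ste04} and Zhang \cite{Zha05} estimated the difference, and Nikiforov
\cite{Nik06} found its correct order in terms of $n$ and $D$: he showed that
\begin{equation}
\Delta-\mu>\frac{1}{(D+2)n}, \label{nik}
\end{equation}
and that only a constant factor can be gained. His proof rests on limits of
walk counts and treats bipartite graphs separately.

The simplest earlier proof known to us is that of Cioab\u{a}, Gregory, and
Nikiforov \cite{CGN07}, which gives $\Delta-\mu>1/((D+1)n)$. They write
$\Delta-\mu$ as a sum of squares, keep the squares belonging to one path, and
apply the Cauchy--Schwarz inequality. They also conjectured that
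\begin{equation}
\Delta-\mu>\frac{1}{nD}. \label{cio}
\end{equation}
Cioab\u{a} \cite{Cio07} proved this by combining their argument with an
analysis of several cases, according to the number and position of the
vertices of degree less than $\Delta$ and to whether $D=2$. Recently Zhu
\cite[Proposition 6.1]{Zhu26} showed that the constant $1$ in (\ref{cio}) is
best possible.

The purpose of this note is to obtain (\ref{nik}) and (\ref{cio}) together from
one linear observation: if the entries of the Perron vector are sorted so that
$1=x_1\geq\cdots\geq x_n$, then a step from vertex $k$ to a neighbor lowers the
entry by at most $k(\Delta-\mu)$.

\begin{theorem}
\label{main}If $G$ is a connected irregular graph of order $n$ and diameter
$D$, then
\begin{equation}
\Delta-\mu>\frac{1}{nD-\binom{D}{2}+1}. \label{mainin}
\end{equation}
In particular, (\ref{nik}) and (\ref{cio}) hold. All three bounds are tight up
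to a constant factor, even for bipartite graphs of any prescribed maximum
degree $\Delta\geq2$.
\end{theorem}

Here (\ref{mainin}) implies (\ref{cio}) because an irregular graph is not
complete, and so $D\geq2$. The term $\binom{D}{2}$ appears earlier in a bound of
Shi \cite{Shi09}, which also involves the minimum and average degrees; see
\cite{Liu24} for further refinements of (\ref{cio}). Our concern is the proof
rather than the lower order terms.

Since $\mu_n\geq-\mu$, with equality for bipartite graphs, we also get the
following.

\begin{corollary}
If $G$ is a connected irregular graph of order $n$ and diameter $D$, then
$\Delta+\mu_n>1/(nD)$. This is tight up to a constant factor.
\end{corollary}

Alon and Sudakov \cite{AlSu00} showed that $\Delta+\mu_n>1/((D+1)n)$ for
connected nonbipartite graphs. The two statements together give the corollary
in \cite{Nik06} on graphs that are irregular or nonbipartite.

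Section \ref{Prel} contains the estimate for a single edge, and Section
\ref{Pf} adds it along a path to prove (\ref{mainin}). Tightness is verified in
Section \ref{Ex}.

\section{\label{Prel}A preliminary result}

Let $G$ be a connected irregular graph of order $n$, and put
$\varepsilon=\Delta-\mu$. Take a positive eigenvector to $\mu$, scale it, and
number the vertices so that
\[
1=x_1\geq x_2\geq\cdots\geq x_n>0 .
\]
Put $s_k=x_1+\cdots+x_k$; thus $0<s_k\leq k$. Form a multigraph $G^{\ast}$ by
joining each $i\in[n]$ to a new vertex $n+1$ with $\Delta-d(i)$ edges, and set
$x_{n+1}=0$. We write $i\sim j$ for adjacency in $G^{\ast}$, counting parallel
edges separately in sums.

\begin{proposition}
\label{drop}If $k\in[n]$ and $k\sim l$, then $x_k-x_l\leq\varepsilon s_k$.
\end{proposition}

\begin{proof}
Each $i\in[n]$ has degree $\Delta$ in $G^{\ast}$, so its eigenvalue equation
reads $\varepsilon x_i=\sum_{j\sim i}(x_i-x_j)$. Add these equations for
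$i=1,\ldots,k$. The two terms coming from an edge inside $[k]$ cancel, leaving
\[
\varepsilon s_k=\sum_{i\leq k<j,\ i\sim j}(x_i-x_j).
\]
Every term on the right is nonnegative, and $x_k-x_l$ is either one of these
terms (if $l>k$) or at most $0$ (if $l<k$).
\end{proof}

This way of adding equations is not new. Proposition \ref{drop} is a
single-edge version of the Drop Lemma of Kwok, Lau, and Lee
\cite[Lemma 1]{KLL15} for the second Laplacian eigenvector; Andersen and Chung
\cite{AnCh07} had proved such a lemma for PageRank vectors. The sum with $k=n$
is used in \cite{Cio07}, and the extra vertex is the usual ground of an
electrical network, used for $\Delta-\mu$ in \cite{ChSh26}. The path in the next
section is the one taken in \cite{CGN07}. What we add is that Proposition
\ref{drop}, applied along this path, is the whole proof.

\section{\label{Pf}Proof of inequality (\ref{mainin})}

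Some vertex of $G$ has degree less than $\Delta$, and so is adjacent to $n+1$.
Hence $G^{\ast}$ contains a path $1=v_0,v_1,\ldots,v_{r+1}=n+1$ with
$0\leq r\leq D$. By Proposition \ref{drop},
\[
1=x_1-x_{n+1}=\sum_{i=0}^{r}\left(x_{v_i}-x_{v_{i+1}}\right)
\leq\varepsilon\left(s_1+s_{v_1}+\cdots+s_{v_r}\right).
\]
Thus $\varepsilon\geq1/(1+Dn)$, which already proves (\ref{nik}).

For (\ref{mainin}), note that $v_1,\ldots,v_r$ are distinct, and that $s_n<n$
because an irregular graph has no constant eigenvector. Therefore
\begin{align*}
1/\varepsilon &\leq s_1+s_n+s_{n-1}+\cdots+s_{n-D+1}\\
&<1+n+(n-1)+\cdots+(n-D+1)=nD-\binom{D}{2}+1,
\end{align*}
as required.\hfill$\Box$

\section{\label{Ex}A chain of bipartite blocks}

To finish the proof of Theorem \ref{main}, it suffices to show that the weakest
of the three bounds, (\ref{nik}), is tight up to a constant factor. The paths
already show this, since for them
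$\Delta-\mu=2-2\cos\frac{\pi}{n+1}<\pi^2/((D+2)n)$. For general $\Delta$ we use
the graphs and the test vector of \cite{Nik06}, and include the calculation for
completeness.

Fix $\Delta\geq2$ and $k\geq1$. Let $B_1,\ldots,B_k$ be disjoint blocks, where
$B_j$ is $K_{\Delta,\Delta}$ with one edge $a_jb_j$ deleted, and obtain
$G_{\Delta,k}$ by adding the edges $b_ja_{j+1}$ for $1\leq j<k$. This graph is
connected and bipartite, and has order $n=2k\Delta$. Its vertices have degree
$\Delta$, except for $a_1$ and $b_k$, which have degree $\Delta-1$. Each block
has diameter $3$, attained by $a_j$ and $b_j$, so $D=4k-1$.

\begin{proposition}
The graph $G_{\Delta,k}$ satisfies
\[
\Delta-\mu<\frac{4\pi^2}{(D+2)n}.
\]
\end{proposition}

\begin{proof}
Put $\theta=\pi/(k+1)$ and $y_j=c\sin j\theta$, with $c$ chosen so that
$y_1^2+\cdots+y_k^2=1$. From $y_0=y_{k+1}=0$ and
$y_{j-1}+y_{j+1}=2y_j\cos\theta$ we get
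$\sum_{j=1}^{k-1}y_jy_{j+1}=\cos\theta$. Let $\mathbf{z}$ take the value $y_j$ on
all of $B_j$. A block has $2\Delta$ vertices and $\Delta^2-1$ edges, so
\[
\mu\geq\frac{\mathbf{z}^{T}A\mathbf{z}}{\mathbf{z}^{T}\mathbf{z}}
=\frac{2(\Delta^2-1)+2\cos\theta}{2\Delta}
>\Delta-\frac{\pi^2}{2\Delta(k+1)^2}.
\]
The assertion follows, since $(D+2)n=2k\Delta(4k+1)<8\Delta(k+1)^2$.
\end{proof}

\end{document}
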